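\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\IN}[1]{\mathbb I_{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{^{\downarrow}}
\newcommand{\ua}{^{\uparrow}}
\newcommand{\EOE}{\hfill$\triangle$}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

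\title{\bf Optimal completions with prescribed spectra:\\ sharp stability and continuous cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completions of a frame for $\R^d$ or $\C^d$ by operators of arbitrary rank with prescribed spectra. They include the completions by vectors with prescribed norms and by weighted subspaces with prescribed dimensions. First, we show that one explicit spectrum is optimal for all convex potentials. Second, we bound the squared distance from any configuration to the optimal ones by the excess of its spectrum in the majorization inequalities, with the best possible constant. This gives the exact order $\eps d^2$ in the Paulsen problem for weighted fusion frames. Third, we show that the map which sends a completion to its spectrum has a global continuous cross section through every point. Hence every curve of spectra can be lifted, and no convex function of the spectrum has spurious local minimizers. These results settle two conjectures of Massey, Ruiz and Stojanoff. The main tool is a sharp inequality between a subspace and its image under a positive matrix.
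\end{abstract}

\noindent AMS subject classification: 42C15, 15A42, 15A60.

\noindent Keywords: frame completions, fusion frames, majorization, Horn's problem, Paulsen problem.

\tableofcontents

\section{Introduction}

The stability of the reconstruction scheme given by a finite frame, or by a fusion frame, is governed by the eigenvalues of its frame operator. The best case is that of a tight frame, but the design constraints often exclude it. One then minimizes a convex function of the eigenvalues, such as the frame potential \cite{BF,CF} or the mean square error (MSE). In the completion problem of Fickus, Mixon and Poteet \cite{FMiP}, a part of the frame is given and the remaining vectors have prescribed norms.

Massey, Ruiz and Stojanoff \cite[Theorems 5.1 and 5.6]{MRS} proved that, in a completion that minimizes a strictly convex potential, the added vectors are eigenvectors of the frame operator, and that the optimal spectrum is determined by a minimization over an explicit finite set. They conjectured that this spectrum is a minimum for majorization, and proved it in \cite{MRS14}. Another proof was given by Fickus, Marks and Poteet \cite{FMaP}. Later, Massey, Rios and Stojanoff \cite{MRiS} showed that local minimizers of strictly convex potentials are global. All these results concern summands of rank one in $\C^d$, for which the Schur--Horn theorem is available.

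For summands of higher rank the picture has been less complete. The minimizers of some particular potentials on fusion frames were described in \cite{MRS10,MRS12}, and the existence of a minimum for majorization was conjectured in \cite[Section 7]{MRS12}. Needham and Shonkwiler \cite{NS} proved that local minimizers of the fusion frame potential are global when tight fusion frames exist, and suggested that this hypothesis could be weakened. A related lifting property for curves of spectra was conjectured in \cite[Remark 4.3]{MRS}.

In this paper we consider sums $S=X_0+X_1+\dots+X_k$ of real symmetric or complex Hermitian matrices with arbitrary prescribed spectra. In the completion problem, $X_0$ is the frame operator of the initial family. We prove the following, with no assumption on the data.
\begin{enumerate}
\item The possible spectra of $S$ have a minimum $\nu$ for majorization, given by an explicit formula. The configurations that attain it are orthogonal sums of tight ones (Theorem \ref{teo spec}).
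\item For every configuration $(X_i)$ there is an optimal one $(Y_i)$ such that
\[
\sum_{i=0}^k\frac{\|X_i-Y_i\|_2^2}{\la_1(X_i)-\la_d(X_i)}\ \le\ 2\sum_{r=1}^{d-1}\ \sum_{j=1}^r\big(\la_j(S)-\nu_j\big)\ .
\]
The constant $2$ is the best possible. There are similar estimates for any attainable spectrum in place of $\nu$, and for fixed $X_0$ (Theorem \ref{teo stab}).
\item Through every completion there passes a continuous cross section of the map $(X_i)\mapsto\la(S)$, defined on the whole set of attainable spectra (Theorem \ref{teo sec}). Consequently, local minimizers are global for every convex function of the ordered spectrum, strictly convex or not.
\end{enumerate}
Item 1 extends the results of \cite{MRS,MRS14,FMaP} to arbitrary ranks and proves the conjecture of \cite{MRS12}. Item 3 proves the lifting conjecture of \cite{MRS} and removes the hypotheses in the theorems on local minimizers of \cite{MRiS,NS}. To our knowledge, item 2 and the cross sections are new even for completions by vectors.

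When $\nu$ is constant, item 2 is an instance of the Paulsen problem, which asks how far an $\eps$-nearly tight family can be from a tight one. For equal norm vector frames, Kwok, Lau, Lee and Ramachandran \cite{KLLR} bounded the squared distance by $O(\eps d^{13/2})$, and Hamilton and Moitra \cite{HM} by $O(\eps d^2)$; see \cite{CI} for matrix frames with prescribed Frobenius norms. Recently Mixon, Needham and Shonkwiler \cite{MNS} obtained $3\eps d$ in the complex case, and $O(\eps d)$ has been announced in the real case \cite{RL}. We do not improve these last two bounds. We show that they do not extend to weighted fusion frames, for which the correct order is $\eps d^2$.

Several of our ideas come from other work. The description of Hermitian matrices by weighted flags is that of Klyachko \cite{Kly}, and the function that we minimize is a regularization of the one of Kempf and Ness \cite{KN}. In the language of geometric invariant theory, $\nu$ is the generic Harder--Narasimhan type, and item 1 follows the pattern found by Atiyah and Bott \cite{AB} and Kirwan \cite{Kir}. Over $\C$, the statement on local minimizers can also be deduced from the openness theorem for moment maps of Knop \cite{Knop}. The plan of perturbing to general position, scaling, and controlling the displacement by a monotone transport of mass was introduced for vectors by Hamilton and Moitra \cite{HM}. The new ingredient is Theorem \ref{teo ineq}, which carries out the last step for subspaces of any dimension with the optimal constant.

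In Section \ref{sec pre} we fix the notation and state the problem. Section \ref{sec spec} determines the optimal spectrum. Section \ref{sec stab} contains the stability estimates and the examples that show their sharpness. In Section \ref{sec sec} we construct the cross sections and study local minimizers. The inequality for subspaces is proved in Section \ref{sec app} (Appendix), which is independent of the other sections.

\section{Preliminaries}\label{sec pre}

\subsection{General notations}

Throughout, $\F$ is $\R$ or $\C$, and matrices have entries in $\F$ unless we say otherwise. If $\F=\R$, ``unitary'' means orthogonal. We write $\IN{d}=\{1,\dots,d\}$, and $(\R^d)\da$ for the set of vectors with non-increasing entries. For a selfadjoint matrix $A$, the vector $\la(A)\in(\R^d)\da$ lists its eigenvalues, and $\la\ua(A)$ lists them in the opposite order. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$. The orthogonal projection onto a subspace $W$ is $P_W$, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$.

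\subsection{Majorization and convex potentials}

For $x\in\R^d$ let $s_r(x)$ be the sum of the $r$ largest entries of $x$, with $s_0(x)=0$. We say that $x$ is {\bf majorized} by $y$, and write $x\prec y$, if $s_r(x)\le s_r(y)$ for every $r$, with equality for $r=d$. In this case $\sum_j f(x_j)\le\sum_j f(y_j)$ for every convex function $f$. If $f$ is strictly convex and both sums are finite and equal, then $x$ is a permutation of $y$. The {\bf convex potential} of a family with frame operator $S$ is $\tr f(S)$. We allow the value $+\infty$, in order to include the MSE, given by $f(t)=1/t$.

We shall use Ky Fan's principle: $\tr(P_WA)\le s_r(\la(A))$ if $\dim W=r$. When $\la_r(A)>\la_{r+1}(A)$, equality holds only for the spectral subspace of the $r$ largest eigenvalues. See \cite{Bh} for these facts.

\pausa
Errors will be measured by the function
\[
G(x)=\sum_{a<b}|x_a-x_b|=2\sum_{r=1}^{d-1}s_r(x)-(d-1)\,s_d(x)\ ,\qquad x\in\R^d .
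\]
If $x\in(\R^d)\da$ then $G(x)=\sum_j(d+1-2j)\,x_j$. For selfadjoint $A$ we put $G(A)=G(\la(A))$. Given an orthonormal basis $\{e_j\}_{j\in\IN d}$, let
\begin{equation}\label{eq R}
R=\sum_{j\in\IN d}(d+1-2j)\ e_j\otimes e_j\ .
\end{equation}
Since $R+(d-1)I=2\sum_{r<d}P_{\operatorname{span}\{e_1,\dots,e_r\}}$, Ky Fan's principle applied to $\pm A$ gives
\begin{equation}\label{eq RG}
|\tr RA|\le G(A)\ .
\end{equation}
Moreover, $\tr RA=-G(A)$ if $A$ is diagonal in this basis with non-decreasing entries.

\subsection{Completions with prescribed spectra}

\begin{fed}
Let $\al=(\al^0,\dots,\al^k)$, with each $\al^i\in(\R^d)\da$.
\begin{enumerate}
\item $\cO(\al)$ is the compact set of tuples $X=(X_0,\dots,X_k)$ of selfadjoint matrices with $\la(X_i)=\al^i$. We write $S_X=\sum_iX_i$ and $\Delta(\al)=\{\la(S_X):X\in\cO(\al)\}$.
\item If $\la(S_0)=\al^0$, the set of {\bf completions} of $S_0$ is $\cC_\al(S_0)=\{X\in\cO(\al):X_0=S_0\}$.
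\item We put $w_i=\al^i_1-\al^i_d$, and endow $\cO(\al)$ with the metric
\[
D(X,Y)=\Big(\sum_{i:\,w_i>0}\frac{\|X_i-Y_i\|_2^2}{w_i}\Big)^{1/2}.
\]
Note that $X_i=Y_i$ whenever $w_i=0$.\EOE
\end{enumerate}
\end{fed}

\noindent
Each $X\in\cO(\al)$ is unitarily equivalent to a completion of $S_0$, so the spectra of the completions fill $\Delta(\al)$.

The problem of \cite{MRS} is the case in which $S_0$ is the frame operator of the initial sequence and $\al^i=(a_i,0,\dots,0)$ for $i\ge1$. Then $X_i=g_i\otimes g_i$ with $\|g_i\|^2=a_i$. For two such vectors with suitably chosen phases we have $\|g_i-g_i'\|^2\le\|X_i-X_i'\|_2^2/a_i\le2\|g_i-g_i'\|^2$, so $D$ is comparable with the usual distance between frames. The choice $\al^i=(a_i,\dots,a_i,0,\dots,0)$ gives the completions by weighted subspaces, where $X_i=a_iP_i$ for a projection $P_i$ of prescribed rank.

\pausa
{\bf Problem:} Find the global and the local minimizers of the convex potentials on $\cC_\al(S_0)$, and estimate the distance from a nearly optimal completion to an optimal one.\EOE

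\subsection{Flags and Horn tuples}

Let $B=(B_0,\dots,B_k)\in\GL_d(\F)^{k+1}$. We denote by $V_{ij}(B)$ the span of the first $j$ columns of $B_i$, and put $gB=(gB_0,\dots,gB_k)$ for $g\in\GL_d(\F)$. Define $X(B,\al)\in\cO(\al)$ by
\begin{equation}\label{eq XB}
X_i(B,\al)=\al^i_d\,I+\sum_{j=1}^{d-1}m_{ij}\,P_{V_{ij}(B)}\ ,\qquad\text{where }\ m_{ij}=\al^i_j-\al^i_{j+1}\ge0\ ,
\end{equation}
and write $S(B,\al)=\sum_iX_i(B,\al)$. These matrices depend continuously on $(B,\al)$. Taking bases of eigenvectors, we see that every element of $\cO(\al)$ has this form.

\begin{fed}\label{def nu}
For $0\le r\le d$, let $\cT_r$ be the set of tuples $J=(J_0,\dots,J_k)$ of $r$-element subsets of $\IN d$ with the following property: for every $B\in\GL_d(\C)^{k+1}$ there is an $r$-dimensional subspace $W\subseteq\C^d$ such that
\begin{equation}\label{eq schubert}
\dim\big(W\cap V_{ij}(B)\big)\ge|J_i\cap\IN j|\qquad\text{for all } i,j\ .
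\end{equation}
We put
\[
h_r(\al)=\max_{J\in\cT_r}\ \sum_{i=0}^k\ \sum_{j\in J_i}\al^i_j\ .
\]
Finally, $\nu(\al)\in(\R^d)\da$ is the vector such that $r\mapsto s_r(\nu(\al))$ is the least concave majorant of $r\mapsto h_r(\al)$ on $\{0,\dots,d\}$.\EOE
\end{fed}

\noindent
The finite set $\cT_r$ depends only on $r$, $d$ and $k$. It is not empty, since the sets $J_i=\{d-r+1,\dots,d\}$ impose no condition. Its elements are the tuples whose Schubert classes have a nonzero product, and they can be listed by Horn's recursion \cite{Ful}, but we shall only use the definition. Note that $s_r(\nu(\al))=h_r(\al)$ for $r=0$, for $r=d$, and whenever $\nu_r(\al)>\nu_{r+1}(\al)$.

\section{The spectrum of the optimal completions}\label{sec spec}

The main result of this section is the following. Its proof is given in Section \ref{sec proof spec}, after some auxiliary results which will also be used later.

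\begin{teo}\label{teo spec}
Let $\nu=\nu(\al)$, and call $X\in\cO(\al)$ {\bf optimal} if $\la(S_X)=\nu$.
\begin{enumerate}
\item We have $\nu\in\Delta(\al)$, and $\nu\prec\mu$ for every $\mu\in\Delta(\al)$. Hence the optimal completions minimize every convex potential on $\cC_\al(S_0)$. They are the only minimizers if $f$ is strictly convex and the minimum is finite.
\item If $X$ is optimal, then every $X_i$ commutes with $S_X$.
\item Let $X$ be optimal, let $\nu_r>\nu_{r+1}$, and let $J\in\cT_r$ attain $h_r(\al)$. Then the restriction of $X_i$ to the spectral subspace of the $r$ largest eigenvalues of $S_X$ has eigenvalues $(\al^i_j)_{j\in J_i}$.
\end{enumerate}
\end{teo}

\subsection{Lower bounds and generic flags}

The first lemma is the classical argument for the necessity of Horn's inequalities (see \cite{Ful}).

\begin{lem}\label{lem lower}
For every $X\in\cO(\al)$ we have $\nu(\al)\prec\la(S_X)$.
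\end{lem}

\begin{proof}
Write $X=X(B,\al)$ and regard all matrices as complex. Let $J\in\cT_r$ attain $h_r(\al)$, and let $W$ satisfy \eqref{eq schubert}. Since $\tr(P_WP_V)\ge\dim(W\cap V)$ for every subspace $V$, Eq.~\eqref{eq XB} gives
\[
\tr(P_WX_i)\ge r\,\al^i_d+\sum_{j<d}m_{ij}\,|J_i\cap\IN j|=\sum_{j\in J_i}\al^i_j\ .
\]
Therefore
\begin{equation}\label{eq chain}
s_r(\la(S_X))\ge\tr(P_WS_X)\ge h_r(\al)\ .
\end{equation}
Thus $r\mapsto s_r(\la(S_X))$ is a concave majorant of $r\mapsto h_r(\al)$, and the two agree at $r=d$.
\end{proof}

\noindent
For a tuple $J\notin\cT_r$ of $r$-element sets, let $Z_J$ be the set of those $B\in\GL_d(\C)^{k+1}$ for which \eqref{eq schubert} has an $r$-dimensional solution $W\subseteq\C^d$. We say that $B$ is {\bf generic} if it belongs to none of the sets $Z_J$. This notion does not depend on $\al$, and $gB$ is generic whenever $B$ is. For a subspace $W$ we put
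\[
\deg_B(W)=\sum_{i=0}^k\Big(\al^i_d\,\dim W+\sum_{j<d}m_{ij}\,\dim\big(W\cap V_{ij}(B)\big)\Big)\ .
\]

\begin{lem}\label{lem generic}
Let $B\in\GL_d(\F)^{k+1}$.
\begin{enumerate}
\item If $B$ is generic and $W\subseteq\F^d$ has dimension $r$, then $\deg_B(W)\le h_r(\al)$.
\item There is a continuous curve $B(t)\in\GL_d(\F)^{k+1}$, $t\in[0,1]$, such that $B(0)=B$ and $B(t)$ is generic for every $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $J_i$ be the set of indices $j$ at which $\dim(W\cap V_{ij}(B))$ jumps. Then $W$, or its complexification, satisfies \eqref{eq schubert} with equality. Since $B$ is generic, $J\in\cT_r$. Finally, $\deg_B(W)=\sum_i\sum_{j\in J_i}\al^i_j$.

\pausa
2. The conditions \eqref{eq schubert} define a Zariski closed set of pairs $(B,W)$. The Grassmannian is projective, so the projection $Z_J$ of this set is Zariski closed in $\GL_d(\C)^{k+1}$. It is a proper subset because $J\notin\cT_r$. Hence some nonzero polynomial $p$ vanishes on all the sets $Z_J$. A nonzero polynomial cannot vanish at all real points, so there is a tuple $C$ of matrices over $\F$ with $p(C)\ne0$. Then $t\mapsto p(B+t(C-B))$ is a nonzero polynomial. Thus $B+t(C-B)$ consists of invertible matrices and is generic for all small $t>0$, and it suffices to rescale $t$.
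\end{proof}

\subsection{A regularized scaling}

\begin{lem}\label{lem H}
For $B\in\GL_d(\F)^{k+1}$ and $\eps>0$ there is a selfadjoint matrix $H=H(B,\al,\eps)$, which depends continuously on $(B,\al,\eps)$, such that
\begin{equation}\label{eq H}
S(e^HB,\al)=-\eps H\ .
\end{equation}
\end{lem}

\begin{proof}
Let $B_{ij}$ be the matrix formed by the first $j$ columns of $B_i$. For a positive definite matrix $M$ put
\[
\psi(M)=\sum_{i=0}^k\Big(\al^i_d\log\det M+\sum_{j<d}m_{ij}\log\det(B_{ij}^*MB_{ij})\Big)+\frac\eps4\,\|\log M\|_2^2\ .
\]
The sum over $i$ is $O(1+\|\log M\|)$, so $\psi$ attains its minimum.

The geodesics of the cone of positive definite matrices are the curves $M(t)=e^He^{2tA}e^H$, with $H$ and $A$ selfadjoint, and any two points are joined by one of them. Along such a curve $\log\det M(t)$ is affine. By the Cauchy--Binet formula in a basis of eigenvectors of $A$, the function $\det(B_{ij}^*M(t)B_{ij})$ is a positive combination of exponentials, so its logarithm is convex. Finally, $\|\log M(t)\|_2^2$ is the squared Riemannian distance from $M(t)$ to $I$. It is strictly convex if $A\neq0$, because the cone has non-positive curvature \cite[Section 6.1]{Bh2}. Hence $\psi$ has a unique minimizer, which we write as $e^{2H}$.

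At $t=0$, the derivative of $\log\det(B_{ij}^*M(t)B_{ij})$ is $2\tr(AP_{V_{ij}(e^HB)})$, and that of $\|\log M(t)\|_2^2$ is $8\tr(AH)$. Therefore
\[
0=\frac d{dt}\Big|_{t=0}\psi(M(t))=2\tr\big(A\,(S(e^HB,\al)+\eps H)\big)
\]
for every selfadjoint $A$, which is \eqref{eq H}. This equation shows that $H$ is locally bounded as a function of $(B,\al,\eps)$. Since $\psi$ is jointly continuous, a limit of minimizers is a minimizer. Continuity now follows from uniqueness.
\end{proof}

\begin{pro}\label{pro step}
Let $H=H(B,\al,\eps)$, $X=X(B,\al)$ and $Y=X(e^HB,\al)$. Then
\[
D(X,Y)^2\le G(S_X)-G(S_Y)\ .
\]
\end{pro}

\begin{proof}
Choose an orthonormal basis in which $H$ is diagonal with non-increasing entries, and define $R$ by \eqref{eq R}. Let $P_{ij}$ and $P_{ij}'$ be the projections onto $V_{ij}(B)$ and $e^HV_{ij}(B)$. Since $\sum_jm_{ij}=w_i$, the Cauchy--Schwarz inequality and Theorem \ref{teo ineq} give
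\[
\|Y_i-X_i\|_2^2\le w_i\sum_jm_{ij}\,\|P_{ij}'-P_{ij}\|_2^2\le w_i\sum_jm_{ij}\tr R(P_{ij}'-P_{ij})=w_i\tr R(Y_i-X_i)\ .
\]
Hence $D(X,Y)^2\le\tr RS_Y-\tr RS_X$. The matrix $S_Y=-\eps H$ is diagonal with non-decreasing entries, so $\tr RS_Y=-G(S_Y)$. By \eqref{eq RG}, $-\tr RS_X\le G(S_X)$.
\end{proof}

\begin{pro}\label{pro limit}
Suppose that $(B^n,\al_n)\to(B,\al)$, where $B\in\GL_d(\F)^{k+1}$ is generic, and that $\eps_n\to0^+$. Let $H_n=H(B^n,\al_n,\eps_n)$ and $S_n=S(e^{H_n}B^n,\al_n)$. Then $\la(S_n)\to\nu(\al)$.
\end{pro}

\begin{proof}
By compactness we may assume that $X(e^{H_n}B^n,\al_n)$ converges to some $Y\in\cO(\al)$, and we must show that $\mu=\la(S_Y)$ equals $\nu(\al)$. By Lemma \ref{lem lower}, $\nu(\al)\prec\mu$.

Fix $r$ with $\mu_r>\mu_{r+1}$. For large $n$ let $W_n$ be the spectral subspace of the $r$ largest eigenvalues of $S_n$. These subspaces converge to the corresponding subspace $W$ of $S_Y$. Fix $i,j$, and write $V=V_{ij}(B)$ and $V_n=V_{ij}(B^n)$. We claim that
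\begin{equation}\label{eq limsup}
\limsup_n\ \tr\big(P_{W_n}\,P_{e^{H_n}V_n}\big)\le\dim(V\cap W)\ .
\end{equation}
Let $L$ be a complement of $V\cap W$ in $V$, and let $L_n=B^n_iB_i^{-1}L\subseteq V_n$. Since $L_n\to L$ and $L\cap W=\{0\}$, there is $c>0$ such that $\|x-P_{W_n}x\|\ge c\|x\|$ for all $x\in L_n$ and all large $n$. By \eqref{eq H} we have $e^{H_n}=e^{-S_n/\eps_n}$. Thus, for $x\in L_n$,
\[
\|P_{W_n}e^{H_n}x\|\le e^{-\la_r(S_n)/\eps_n}\,\|x\|\qquad\text{and}\qquad\|e^{H_n}x\|\ge c\,e^{-\la_{r+1}(S_n)/\eps_n}\,\|x\|\ .
\]
As $\la_r(S_n)-\la_{r+1}(S_n)$ has a positive limit, the norm of the restriction of $P_{W_n}$ to $e^{H_n}L_n$ tends to $0$. This subspace has codimension $\dim(V\cap W)$ in $e^{H_n}V_n$. We obtain \eqref{eq limsup} by computing the trace in an orthonormal basis of $e^{H_n}V_n$ that extends one of $e^{H_n}L_n$.

From \eqref{eq XB}, \eqref{eq limsup} and Lemma \ref{lem generic} we get
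\[
s_r(\mu)=\lim_n\tr(P_{W_n}S_n)\le\deg_B(W)\le h_r(\al)\le s_r(\nu(\al))\ .
\]
So $s_r(\mu)\le s_r(\nu(\al))$ holds for $r=0$, for $r=d$, and whenever $\mu_r>\mu_{r+1}$. Between consecutive indices of this kind the left side is affine in $r$ and the right side is concave. Hence $\mu\prec\nu(\al)$, and the two vectors coincide.
\end{proof}

\subsection{Proof of Theorem \ref{teo spec} and some consequences}\label{sec proof spec}

\begin{proof}[Proof of Theorem \ref{teo spec}]
1. Generic tuples exist by Lemma \ref{lem generic}, and $\Delta(\al)$ is compact. So $\nu\in\Delta(\al)$ by Proposition \ref{pro limit}. Its minimality is Lemma \ref{lem lower}.

\pausa
2. By item 1, $X$ minimizes $\tr S_X^2$ on $\cO(\al)$. Replace $X_i$ by $e^{tA}X_ie^{-tA}$, where $A^*=-A$, and differentiate at $t=0$. We get $\tr(A\,[X_i,S_X])=0$. The choice $A=[X_i,S_X]$ shows that this commutator vanishes.

\pausa
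3. Take $B$ and $W\subseteq\C^d$ as in the proof of Lemma \ref{lem lower}. Since $s_r(\nu)=h_r(\al)$, equality holds throughout \eqref{eq chain}. Hence $W$ is the spectral subspace in the statement (complexified, if $\F=\R$), and it reduces $X_i$ by item 2. Write $J_i=\{j_1<\dots<j_r\}$. As $\dim(W\cap V_{ij_l}(B))\ge l$, the minimax principle gives $\la_l(X_i|_W)\ge\al^i_{j_l}$. The sums of both sides over $i$ and $l$ equal $h_r(\al)$, so all these inequalities are equalities.
\end{proof}

\begin{rem}\label{rem convex}
For $\mu\in(\R^d)\da$ put $\mu^*=(-\mu_d,\dots,-\mu_1)$. By Theorem \ref{teo spec}, applied to $k+2$ matrices,
\[
\mu\in\Delta(\al)\iff0\in\Delta(\al,\mu^*)\iff\nu(\al,\mu^*)=0\ .
\]
The last condition says that $h_r(\al,\mu^*)\le0$ for every $r$, with equality for $r=d$. These are finitely many linear conditions on $\mu$. So we recover the known fact \cite{Kly,Ful} that $\Delta(\al)$ is a convex polytope, the same one for both fields.\EOE
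\end{rem}

\begin{rem}
The function $G$ is linear on $(\R^d)\da$, and Theorem \ref{teo spec} shows that $\nu(\al)$ is its only minimizer on $\Delta(\al)$. By the theorem of Knutson and Tao \cite{KT}, three vectors are the spectra of matrices $A$, $A'$ and $A+A'$ if and only if an explicit linear system with $O(d^2)$ variables and constraints is solvable. Taking the spectra of the partial sums $X_0+\dots+X_i$ as further variables, we see that $\nu(\al)$ is given by one linear program of size $O(kd^2)$. For rational data it can therefore be computed in polynomial time.\EOE
\end{rem}

\begin{exa}
Take $S_0=0$ and three projections of ranks $1,1,2$ in $\F^3$. This is the case singled out in \cite{NS}, in which no tight fusion frame exists. By Lemma \ref{lem generic} and the definition of $\cT_r$, the number $h_r$ is the largest value of $\deg_B$ on $r$-dimensional complex subspaces, for generic $B$. For two lines and a plane in general position we find $(h_1,h_2,h_3)=(1,3,4)$, where $h_2$ is attained by the span of the two lines. Hence $\nu=(\frac32,\frac32,1)$.\EOE
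\end{exa}

\section{On the distance to the optimal completions}\label{sec stab}

\subsection{The stability theorem}

Let $\gamma$ be the least distance between distinct eigenvalues of $S_0$, and put
\[
\kappa=1+\frac{2\,w_0\,(w_1+\dots+w_k)}{\gamma^2}\ ,
\]
with $\kappa=1$ if $S_0$ is a multiple of the identity.

\begin{teo}\label{teo stab}
Let $X\in\cO(\al)$, $\la=\la(S_X)$ and $\nu=\nu(\al)$.
\begin{enumerate}
\item There is an optimal $Y\in\cO(\al)$ such that
\[
D(X,Y)^2\le G(\la)-G(\nu)=2\sum_{r=1}^{d-1}\big(s_r(\la)-s_r(\nu)\big)\ .
\]
\item For every $\mu\in\Delta(\al)$ there is $Y\in\cO(\al)$ with $\la(S_Y)=\mu$ and $D(X,Y)^2\le G(\la-\mu)$.
\item If $X\in\cC_\al(S_0)$, then in both cases $Y$ can be chosen in $\cC_\al(S_0)$, provided that the bound is multiplied by $\kappa$.
\end{enumerate}
\end{teo}

\begin{proof}
1. Write $X=X(B,\al)$, take the curve $B(t)$ of Lemma \ref{lem generic}, and put $X^t=X(B(t),\al)$. Fix $t>0$, apply Proposition \ref{pro step} to $B(t)$, and let $\eps\to0$ along a suitable sequence. By Proposition \ref{pro limit} and compactness we obtain an optimal $Y^t$ with $D(X^t,Y^t)^2\le G(S_{X^t})-G(\nu)$. Any cluster point $Y$ of $Y^t$, as $t\to0$, has the required properties.

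\pausa
2. Write $S_X=\sum_j\la_j\,e_j\otimes e_j$ for an orthonormal basis $\{e_j\}$, and append to $X$ the matrix $X_{k+1}=-\sum_j\mu_j\,e_j\otimes e_j$. The extended tuple lies in $\cO(\al,\mu^*)$, and the eigenvalues of its sum are the entries of $\la-\mu$. By Remark \ref{rem convex}, $\nu(\al,\mu^*)=0$. Thus item 1 gives $(Y_0,\dots,Y_{k+1})\in\cO(\al,\mu^*)$, with sum zero, whose squared distance to the extended tuple is at most $G(\la-\mu)$. We take $Y=(Y_0,\dots,Y_k)$.

\pausa
3. We may assume that $w_0>0$. Let $Y$ be as in item 1 or 2. Let $\Pi_l$ and $\Pi_l'$ be the spectral projections of $S_0$ and $Y_0$ associated with the distinct eigenvalues $c_l$. The polar decomposition of $\Pi_l\Pi_l'$ gives a unitary map from the range of $\Pi_l'$ onto that of $\Pi_l$. The direct sum $U$ of these maps satisfies $UY_0U^*=S_0$ and $\tr U=\sum_l\tr|\Pi_l\Pi_l'|\ge\sum_l\tr(\Pi_l\Pi_l')$. Therefore
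\[
\|U-I\|_2^2\le2\sum_{l\ne m}\tr(\Pi_l\Pi_m')\le\frac2{\gamma^2}\sum_{l,m}(c_l-c_m)^2\tr(\Pi_l\Pi_m')=\frac2{\gamma^2}\,\|S_0-Y_0\|_2^2\ .
\]
Each $Y_i$ is within $w_i/2$ of a scalar matrix in the spectral norm. Hence
\[
\|UY_iU^*-Y_i\|_2=\|[U-I,Y_i]\|_2\le w_i\,\|U-I\|_2\ .
\]
Put $a=\|S_0-Y_0\|_2/\sqrt{w_0}$, and define $b\ge0$ by $D(X,Y)^2=a^2+b^2$. Only the terms with $i\geq1$ contribute to $D(X,UYU^*)$, so
\[
D(X,UYU^*)\le b+(w_1+\dots+w_k)^{1/2}\,\|U-I\|_2\le b+\sqrt{\kappa-1}\ a\le\sqrt\kappa\ D(X,Y)\ .
\]
The tuple $UYU^*$ belongs to $\cC_\al(S_0)$ and its sum has the same spectrum as $S_Y$.
\end{proof}

\begin{cor}[The Paulsen problem for fusion frames]\label{cor paulsen}
Let $a_1,\dots,a_k>0$, and let $P_1,\dots,P_k$ be orthogonal projections on $\F^d$ such that $\|\sum_ia_iP_i-cI\|\le\eps$. Assume that there is a tight fusion frame with the same weights and ranks, and with frame operator $cI$. Then there are projections $P_i'$ of the same ranks as the $P_i$ such that
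\[
\sum_ia_iP_i'=cI\qquad\text{and}\qquad\sum_ia_i\,\|P_i-P_i'\|_2^2\le\frac{\eps\,d^2}2\ .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{teo stab} with $X_0=0$ and $X_i=a_iP_i$. Here $\nu=(c,\dots,c)$, and
\[
G(\la)=\sum_j(d+1-2j)(\la_j-c)\le\eps\sum_j|d+1-2j|\le\frac{\eps\,d^2}2\ .\qedhere
\]
\end{proof}

\subsection{Sharpness: some examples}

\begin{exa}[The constant and the exponent]
Let $d=2$ and $X=(LP,Q)$, where $L>1$ and $P,Q$ are rank one projections with $\tr PQ=t$. Then $\nu=(L,1)$, and the optimal tuples are $(LE,I-E)$, with $E$ a rank one projection. The squared distance from $X$ to such a tuple is $2L+2\tr E(Q-LP)$. Minimizing over $E$, we find
\[
\min_{Y\text{ optimal}}D(X,Y)^2=L+1-\sqrt{(L+1)^2-4Lt}\ ,
\]
while
\[
G(\la)-G(\nu)=\sqrt{(L-1)^2+4Lt}-(L-1)\ .
\]
For $t=1$ both quantities equal $2$, so item 1 of Theorem \ref{teo stab} holds with equality. As $t\to0$ they are asymptotic to $2Lt/(L+1)$ and $2Lt/(L-1)$. Thus the exponent of $D$ cannot be lowered. Taking $L$ large, we see that the constant cannot be improved even for small errors.

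Some dependence on $\gamma$ is needed in item 3. Take $S_0=\gamma P$ with $0<\gamma<1$, and $X_1=P$. Then $G(\la)-G(\nu)=2\gamma$, and the only optimal completion is $(S_0,I-P)$, at squared distance $2$. So a factor $1/\gamma$ is necessary, whereas $\kappa=1+2/\gamma$.\EOE
\end{exa}

\begin{exa}[The dependence on the dimension]
Let $m=2n\ge2$, $d=2m+1$ and $0<\eps\le1/d$. Put $a=3-d\eps$ and $c=3-(m+1)\eps$. We consider sums $aP_1+P_2+P_3+P_4$ of projections of ranks $m+1,m,m,m$.

By the theory of principal angles, each of the pairs $(P_1,P_2)$ and $(P_3,P_4)$ splits $\F^d$ orthogonally into an invariant line and $m$ invariant planes, and both projections have rank one on each plane. It follows that
\begin{align*}
\la(aP_1+P_2)&=(a+y_m,\dots,a+y_1,\ a+y_0,\ 1-y_1,\dots,1-y_m)\ ,\\
\la\ua(P_3+P_4)&=(z_0,\ z_1,\dots,z_m,\ 2-z_m,\dots,2-z_1)\ ,
\end{align*}
where $0=y_0\le\dots\le y_m\le1$ and $0=z_0\le\dots\le z_m\le1$, and that all such sequences occur. Moreover, the eigenvalues of $P_3-P_4$ are $0$ and $\pm\sqrt{z_j(2-z_j)}$ for $j\in\IN m$. If we add the two displayed vectors and subtract $c$ from each entry, we get the numbers
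\begin{equation}\label{eq errors}
y_{m-j}+z_j-m\eps\quad(0\le j\le m)\qquad\text{and}\qquad(m+1)\eps-y_j-z_{m+1-j}\quad(1\le j\le m)\ .
\end{equation}
We can rotate the two pairs independently, so that these numbers are the eigenvalues of the matrix $aP_1+P_2+P_3+P_4-cI$. Conversely, they all vanish if this matrix is zero. The only sequences for which they vanish are $y_j=z_j=j\eps$. So tight families exist, and all of them have $z_j=j\eps$.

Now choose $y_j=\min\{2j,m\}\,\eps$ and $z_j=\max\{2j-m,0\}\,\eps$. The numbers \eqref{eq errors} are then $0$ or $\pm\eps$. We obtain projections with $\|aP_1+P_2+P_3+P_4-cI\|=\eps$, for which $P_3-P_4$ has rank $2n$. Let $(P_i')$ be any tight family with the same weights and ranks. By the Eckart--Young theorem,
\[
\|(P_3-P_4)-(P_3'-P_4')\|_2^2\ge2\sum_{j=1}^nj\eps\,(2-j\eps)\ge\eps\,n(n+1)\ge\frac{\eps\,d^2}{16}\ .
\]
Hence $\|P_3-P_3'\|_2^2+\|P_4-P_4'\|_2^2\ge\eps d^2/32$. Thus Corollary \ref{cor paulsen} is optimal up to a factor $16$, over both fields, for every $d\ge5$ with $d\equiv1\pmod4$ and every $\eps\le1/d$. Note that $2\le c\le3$, so absolute and relative errors are comparable in this example.\EOE
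\end{exa}

\section{Continuous cross sections and local minimizers}\label{sec sec}

\subsection{A continuous solution of Horn's problem}

Let $\cK=\{\al\in((\R^d)\da)^{k+1}:0\in\Delta(\al)\}$ be the Horn cone. By Theorem \ref{teo spec}, $\al\in\cK$ if and only if $\nu(\al)=0$.

\begin{teo}\label{teo horn}
Let $\bar\al\in\cK$ and $\bar X\in\cO(\bar\al)$, with $S_{\bar X}=0$. Then there is a continuous map $\al\mapsto Y(\al)$, defined on all of $\cK$, such that
\[
Y(\al)\in\cO(\al)\ ,\qquad S_{Y(\al)}=0\qquad\text{and}\qquad Y(\bar\al)=\bar X\ .
\]
\end{teo}

\begin{proof}
Write $\bar X=X(B,\bar\al)$ and let $B(t)$ be the curve of Lemma \ref{lem generic}. For $\al$ in $\Omega=\cK\setminus\{\bar\al\}$ put
\[
B^0(\al)=B\big(\min\{1,\|\al-\bar\al\|\}\big)\qquad\text{and}\qquad\delta(\al)=G\big(S(B^0(\al),\al)\big)+\|\al-\bar\al\|\ .
\]
The function $\delta$ is positive and continuous on $\Omega$, and it tends to $0$ as $\al\to\bar\al$. We construct continuous maps $B^n$ from $\Omega$ to the generic tuples such that $X^n(\al)=X(B^n(\al),\al)$ satisfies
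\begin{equation}\label{eq iter}
G(S_{X^n(\al)})\le4^{-n}\delta(\al)\qquad\text{and}\qquad D\big(X^n(\al),X^{n+1}(\al)\big)^2\le4^{-n}\delta(\al)\ .
\end{equation}
The first inequality holds for $n=0$. Suppose that $B^n$ has been constructed and satisfies it, and write $H(\al,\eps)=H(B^n(\al),\al,\eps)$. Every $\beta\in\Omega$ has an open neighborhood $N_\beta$ in $\Omega$ and a number $\eps_\beta>0$ such that
\begin{equation}\label{eq local}
G\big(S(e^{H(\al,\eps)}B^n(\al),\al)\big)\le4^{-n-1}\delta(\al)\qquad\text{for }\al\in N_\beta\text{ and }0<\eps\le\eps_\beta\ .
\end{equation}
Indeed, if $\al_l\to\beta$ and $\eps_l\to0$, then the left side tends to $G(\nu(\beta))=0$ by Proposition \ref{pro limit}, while the right side has a positive limit.

Let $\{\varphi_\beta\}$ be a locally finite partition of unity subordinate to $\{N_\beta\}$, and put $\eps(\al)=\sum_\beta\varphi_\beta(\al)\,\eps_\beta$. This function is positive and continuous. For each $\al$ there is some $\beta$ with $\al\in N_\beta$ and $\eps(\al)\le\eps_\beta$. We define
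\[
B^{n+1}(\al)=e^{H(\al,\eps(\al))}B^n(\al)\ .
\]
This tuple is generic, and it is continuous in $\al$ by Lemma \ref{lem H}. The first inequality in \eqref{eq iter}, for $n+1$, follows from \eqref{eq local}. The second one, for $n$, follows from Proposition \ref{pro step}. This completes the construction.

Let $w(\al)=\max_i(\al^i_1-\al^i_d)$. By \eqref{eq iter},
\[
\|X_i^{n+1}(\al)-X_i^n(\al)\|_2\le2^{-n}\,\big(w(\al)\,\delta(\al)\big)^{1/2}\ .
\]
Hence $X^n$ converges locally uniformly on $\Omega$ to a continuous map $Y$, with $Y(\al)\in\cO(\al)$. We have $G(S_{Y(\al)})=0$, so $S_{Y(\al)}$ is a scalar matrix. Its trace vanishes because $\al\in\cK$, so $S_{Y(\al)}=0$. Finally, $\|Y_i(\al)-X_i^0(\al)\|_2\le2\,(w(\al)\,\delta(\al))^{1/2}$, and $X^0(\al)\to\bar X$ as $\al\to\bar\al$. Thus $Y$ extends continuously to $\cK$ by $Y(\bar\al)=\bar X$.
\end{proof}

\begin{teo}\label{teo sec}
For every $X\in\cC_\al(S_0)$ there is a continuous map $\sigma:\Delta(\al)\to\cC_\al(S_0)$ such that
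\[
\sigma(\la(S_X))=X\qquad\text{and}\qquad\la(S_{\sigma(\mu)})=\mu\quad\text{for every }\mu\in\Delta(\al)\ .
\]
\end{teo}

\begin{proof}
Let $\la=\la(S_X)$. Apply Theorem \ref{teo horn} to the $k+2$ matrices $(X_0,\dots,X_k,-S_X)$, evaluate the resulting map at the points $(\al,\mu^*)$, and discard the last matrix. We get a continuous map $Y:\Delta(\al)\to\cO(\al)$ with $Y(\la)=X$ and $\la(S_{Y(\mu)})=\mu$.

It remains to fix the first matrix. The map $U\mapsto U^*S_0U$ is a fiber bundle over the unitary orbit of $S_0$, and $\Delta(\al)$ is contractible by Remark \ref{rem convex}. By the homotopy lifting property, there are unitary matrices $U(\mu)$, continuous in $\mu$, with $Y_0(\mu)=U(\mu)^*S_0U(\mu)$. Since $U(\la)$ commutes with $S_0$, we may replace $U(\mu)$ by $U(\la)^*U(\mu)$ and assume that $U(\la)=I$. Then $\sigma(\mu)=U(\mu)\,Y(\mu)\,U(\mu)^*$ has the required properties.
\end{proof}

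\subsection{Local minimizers are global minimizers}

\begin{cor}\label{cor local}
Let $X\in\cC_\al(S_0)$ and $\la=\la(S_X)$.
\begin{enumerate}
\item Every continuous curve in $\Delta(\al)$ that starts at $\la$ is the curve of spectra of a continuous curve of completions that starts at $X$.
\item There is a continuous curve of completions, from $X$ to an optimal one, along which all convex potentials are non-increasing.
\item Let $\Phi:\Delta(\al)\to(-\infty,\infty]$ be convex, with $\Phi(\la)<\infty$. If $X$ is a local minimizer of $Y\mapsto\Phi(\la(S_Y))$ on $\cC_\al(S_0)$, then it is a global minimizer.
\end{enumerate}
\end{cor}

\begin{proof}
For item 1, compose the curve with the map $\sigma$ of Theorem \ref{teo sec}. For item 2, lift the segment $(1-t)\la+t\,\nu(\al)$, along which every $s_r$ is non-increasing. For item 3, take $\mu\in\Delta(\al)$ and lift the segment from $\la$ to $\mu$. For small $t>0$ we get
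\[
\Phi(\la)\le\Phi((1-t)\la+t\mu)\le(1-t)\,\Phi(\la)+t\,\Phi(\mu)\ ,
\]
so that $\Phi(\la)\le\Phi(\mu)$.
\end{proof}

\begin{rem}
The lifting conjecture of \cite[Remark 4.3]{MRS} is the case of item 1 in which $k=1$ and the curve is a segment. Item 3 applies to the fusion frame potential, whether or not tight fusion frames exist. It also applies to the minimization of the upper frame bound $\la_1$ and to the maximization of the lower frame bound $\la_d$, since both are linear on $\Delta(\al)$.

The map $g\mapsto g\otimes g$ is open from a sphere onto the corresponding orbit of rank one matrices. Hence item 3 also holds for local minimizers in the usual topology on sequences of vectors, and a fortiori in the weaker topology given by the distance between frame operators. These are the two topologies considered in \cite{MRS}.\EOE
\end{rem}

\section{Appendix: an inequality for scaled subspaces}\label{sec app}

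A diagonal matrix with non-increasing positive entries moves the diagonal of a projection towards the first coordinates. The following theorem states that the amount of this motion controls the displacement of the whole projection. For lines, an estimate of this kind is the main step in \cite{HM}.

\begin{teo}\label{teo ineq}
Let $T=\diag(t_1,\dots,t_d)$ with $t_1\ge\dots\ge t_d>0$, and let $R=\diag(d-1,d-3,\dots,1-d)$. Then, for every subspace $W\subseteq\F^d$,
\[
\|P_{TW}-P_W\|_2^2\le\tr R\,(P_{TW}-P_W)\ .
\]
\end{teo}

\begin{proof}
Let $N=\diag(d-1,d-2,\dots,0)$, so that $R=2N-(d-1)I$. Put
\[
\delta(W)=\dim W-\tr(P_WP_{TW})\qquad\text{and}\qquad\tau(W)=\tr N(P_{TW}-P_W)\ .
\]
The two sides of the statement are $2\delta(W)$ and $2\tau(W)$. We prove that $\delta(W)\le\tau(W)$ by induction on $d$. This is clear if $W=\{0\}$ or $W=\F^d$, and in particular if $d=1$. In the other cases we may assume, by continuity, that $e_1\notin W$ and $W\not\subseteq e_1^\perp$. We also normalize $t_1=1$, so that $0<T\le I$.

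\pausa
{\it Step 1: two subspaces of $e_1^\perp$.} Let $W_1=W\cap e_1^\perp$. Then $W$ is the orthogonal sum of $W_1$ and the line spanned by a unit vector
\[
v=\sqrt p\ e_1+\sqrt q\ u\ ,\qquad p,q>0\ ,\quad p+q=1\ ,
\]
where $u$ is a unit vector orthogonal to $e_1$ and to $W_1$. Let $W_2=W_1\oplus\F u$. The subspaces $W_1$ and $W_2$ lie in $e_1^\perp$, and the restriction of $N$ to $e_1^\perp$ is the matrix $N$ for dimension $d-1$. By the inductive hypothesis,
\begin{equation}\label{eq ind}
\delta(W_1)\le\tau(W_1)\qquad\text{and}\qquad\delta(W_2)\le\tau(W_2)\ .
\end{equation}
Write the component of $Tu$ orthogonal to $TW_1$ as $\rho\,u'$, with $\|u'\|=1$ and $\rho>0$. Then $u'\perp e_1$ and $\rho=\langle Tu,u'\rangle\le1$. We have orthogonal decompositions $TW_2=TW_1\oplus\F u'$ and $TW=TW_1\oplus\F v'$, where
\[
v'=\sqrt{p'}\ e_1+\sqrt{q'}\ u'\ ,\qquad p'=\frac p{p+\rho^2q}\ ,\qquad q'=1-p'\ .
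\]
Note that
\begin{equation}\label{eq pq}
p\,q'=\rho^2\,q\,p'\qquad\text{and}\qquad p'-p=q\,p'-p\,q'=(1-\rho^2)\,q\,p'\ge0\ .
\end{equation}

\pausa
{\it Step 2: a lower bound for $\tau(W)$.} From these decompositions,
\begin{align*}
\tau(W)&=\tau(W_1)+(d-1)(p'-p)+q'\langle Nu',u'\rangle-q\,\langle Nu,u\rangle\ ,\\
\tau(W_2)&=\tau(W_1)+\langle Nu',u'\rangle-\langle Nu,u\rangle\ .
\end{align*}
Since $u'\perp e_1$, we have $\langle Nu',u'\rangle\le d-2$. Therefore
\begin{equation}\label{eq tau}
\tau(W)-p\,\tau(W_1)-q\,\tau(W_2)=(p'-p)\big(d-1-\langle Nu',u'\rangle\big)\ge p'-p\ .
\end{equation}

\pausa
{\it Step 3: an upper bound for $\delta(W)$.} Put $\beta=\|P_{TW_1}u\|^2$, $\beta'=\|P_{W_1}u'\|^2$ and $z=\langle u',u\rangle$. The same decompositions give
\begin{align*}
\delta(W)&=\delta(W_1)+1-q\,\beta-q'\beta'-\big|\sqrt{pp'}+\sqrt{qq'}\,z\big|^2\ ,\\
\delta(W_2)&=\delta(W_1)+1-\beta-\beta'-|z|^2\ .
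\end{align*}
Using \eqref{eq pq}, we obtain
\begin{align}
\delta(W)-p\,\delta(W_1)-q\,\delta(W_2)&=(p'-p)\,\beta'+p\,q'+q\,p'|z|^2-2\sqrt{pq'\,qp'}\ \operatorname{Re}z\notag\\
&=(p'-p)\,\beta'+q\,p'\,|z-\rho|^2\ .\label{eq delta}
\end{align}
To estimate the last term, let $x=Tu'$ and $y=u'-P_{W_1}u'$. Since $u'\perp TW_1$, we have $x\perp W_1$. As $T^2\le T$, it follows that
\[
\langle x,y\rangle=\langle Tu',u'\rangle\ge\|Tu'\|^2=\|x\|^2\ .
\]
Also, $\langle x,u\rangle=\rho$ and $\langle y,u\rangle=z$. Hence
\[
|z-\rho|^2+\rho^2\le\|y-x\|^2+\|x\|^2=\|y\|^2-2\big(\langle x,y\rangle-\|x\|^2\big)\le\|y\|^2=1-\beta'\ .
\]
Thus $|z-\rho|^2\le1-\beta'-\rho^2\le(1-\rho^2)(1-\beta')$. By \eqref{eq pq} and \eqref{eq delta},
\begin{equation}\label{eq delta2}
\delta(W)-p\,\delta(W_1)-q\,\delta(W_2)\le(p'-p)\,\beta'+(p'-p)(1-\beta')=p'-p\ .
\end{equation}

\pausa
Finally, \eqref{eq delta2}, \eqref{eq ind} and \eqref{eq tau} give
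\[
\delta(W)\le p\,\delta(W_1)+q\,\delta(W_2)+p'-p\le p\,\tau(W_1)+q\,\tau(W_2)+p'-p\le\tau(W)\ .\qedhere
\]
\end{proof}

\begin{rem}
The inequality is sharp for every $d\ge2$. Take $T=\diag(1,t,\dots,t)$ and $W=\F\,(e_1+e_2)$, and let $t\to0$. Then both sides tend to $1$.\EOE
\end{rem}

\end{document}
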